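\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of Hadad's Bounds on Identities\\ in Finite Simple Groups of Lie Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hadad's upper and lower bounds for the length of the shortest identity in a finite simple group of Lie type. The lower bound rests on one computation with unitriangular matrices, which treats $PSL_2(q)$ and the Suzuki groups together. The upper bound uses the theorems of Lagrange and Cayley--Hamilton and an iterated commutator.
\end{abstract}

\section{Introduction}

An \textit{identity} of a group $G$ is a non-trivial reduced word $w(x_1,\dots,x_k)$ which takes the value $1$ on all of $G^k$. The number $k$ is unrestricted, and $\alpha(G)$ denotes the least length of an identity of $G$.

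Let $G$ be a finite simple group of Lie type over $\F_q$. We follow the conventions of Hadad \cite{Had}. For an untwisted group, the rank $r$ is the number of nodes of the Dynkin diagram, and $q^*=q$. For a twisted group, $r$ and $q^*=q^*(G)$ are as follows.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|}
\hline
type & ${}^2A_{2d}$ & ${}^2A_{2d-1}$ & ${}^2D_{d+1}$ & ${}^3D_4$ & ${}^2E_6$ & ${}^2F_4$ & ${}^2G_2$ & ${}^2B_2$\\ \hline
$r$ & $d$ & $d$ & $d$ & $2$ & $4$ & $2$ & $1$ & $1$\\ \hline
$q^*$ & $q^2$ & $q^2$ & $q^2$ & $q^3$ & $q^2$ & $q$ & $q$ & $q$\\ \hline
\end{tabular}
\end{center}

The main theorem of \cite{Had} asserts that
\[
\frac{q^*(G)^{r/4}-1}{3}\le \alpha(G)<(31r+2)^3q^{31r},
\]
with an explicit identity for the upper bound. We prove it in a slightly stronger form.

\begin{thm}\label{main}
Every finite simple group $G$ of Lie type over $\F_q$ of rank $r$ satisfies
\[
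q^*(G)^{r/4}\le\alpha(G)<q^{31r}.
\]
The upper bound is witnessed by an explicit identity in at most two variables.
\end{thm}

We deduce this from a statement about matrix groups.

\begin{thm}\label{lin}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] $GL_n(q)$ has an explicit identity in two variables of length less than $24q^{3n}$.
\item[(ii)] $\alpha(PSL_n(q))\ge q^{\lfloor n/2\rfloor}$.
\item[(iii)] $\alpha({}^2B_2(q))\ge\sqrt{q/2}$.
\end{enumerate}
\end{thm}

Parts (ii) and (iii) have a common proof. We substitute a product of three unitriangular matrices for each variable and look at the top right entry of the word. Its leading coefficient has one factor for each pair of consecutive letters, and that factor is non-zero precisely because the two letters do not cancel.

The values of a word generate a normal subgroup, so Theorem \ref{main} has the following consequence.

\begin{cor}
With $G$ as in Theorem \ref{main}, the values of any non-trivial word of length less than $q^*(G)^{r/4}$ generate $G$.
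\end{cor}

\subsection{Notation and Definitions}

We write $[g,h]=ghg^{-1}h^{-1}$. A \textit{section} of $G$ is a quotient of a subgroup of $G$. An identity of $G$ holds in every section, so $\alpha(S)\le\alpha(G)$ for each section $S$.

For ${}^2B_2(q)$ and ${}^2F_4(q)$ the number $q$ is an odd power of $2$, and for ${}^2G_2(q)$ it is an odd power of $3$. The groups $B_2(2)'$, $G_2(2)'$, ${}^2G_2(3)'$ and ${}^2F_4(2)'$ are sometimes counted as groups of Lie type. For these the lower bound is trivial, since $(q^*)^{r/4}<2$, and our proof of the upper bound applies unchanged. We do not mention them again.

Besides the construction and the orders of the groups of Lie type \cite{Car}, we quote three standard facts.
\begin{enumerate}
\item[(F1)] $SU_2(q)\cong SL_2(q)$ and $\Omega_4^-(q)\cong PSL_2(q^2)$ \cite[Prop.~2.9.1]{KL}.
\item[(F2)] The centralizer of an involution in ${}^2G_2(q)$ is $C_2\times PSL_2(q)$ \cite[Sec.~4.5]{Wil}.
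\item[(F3)] Let $\theta=\sqrt{2q}$, a power of $2$. In its usual realization in $SL_4(q)$, the group ${}^2B_2(q)$ contains, for all $t\in\F_q$, the matrix
\[
S(t)=\begin{pmatrix}1&0&t&t^\theta\\0&1&0&t\\0&0&1&0\\0&0&0&1\end{pmatrix}
\]
and its transpose. See \cite{Suz} or \cite[Def.~3.1]{BGT}. In the notation of the latter, these matrices are $TU(0,t)T$ and $U(0,t)$.
\end{enumerate}

\section{Previous Work}

Jones \cite{Jon} showed that no identity holds in infinitely many simple groups of Lie type, and Hadad's theorem makes this quantitative. For $PSL_2(q)$, Hadad parametrizes the Bruhat cells, invokes Jones's theorem to obtain a non-zero polynomial, and counts its zeros. For the Suzuki groups he refers to a separate argument of Jones. That argument, written out in \cite[App.~A]{BGT}, transfers a short identity from ${}^2B_2(q)$ to $Sp_4(\overline{\F}_2)$. The recent bounds of Bradford, Ersoy, Schneider and Thom \cite{BEST} for identities with constants also pass through the ambient algebraic group.

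The closest predecessor of our Lemma \ref{key} is the treatment of identities with constants in $PSL_2(q)$ by Bradford, Schneider and Thom \cite[Lemma 2.2 and Sec.~4]{BST}. They replace each variable by a two-sided translate of a single variable, with the constants chosen by a counting argument. A second count provides a nilpotent matrix $h$ of rank one in general position. They then substitute $1+th$ and examine the leading coefficient in $t$, an idea which they attribute to Golubchik and Mikhalev \cite{GM}. The two-sided substitution and the use of the leading coefficient are taken from this work. Our contribution is to let the translating elements be generic members of the opposite unipotent subgroup. This removes both counting arguments, and the same lines then cover the Suzuki groups. The passage to the other types through linear subgroups follows Hadad's plan.

Kozma and Thom \cite[Sec.~6]{KT} found a gap in Hadad's proof of the upper bound. That proof needs every element order in $SL_n(q)$ to divide some $p^a(q^i-1)$ with $i\le n$, where $p$ is the characteristic, and an element of order $21$ in $SL_5(2)$ shows that this fails. They proved the weaker bound $48q^{155r}$. Bradford and Thom \cite{BT} later determined the shortest two-variable identity up to logarithmic factors, for each fixed type other than ${}^2B_2$. Their proof uses the classification of finite simple groups, and their constants depend inexplicitly on the type.

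The commutator construction in Lemma \ref{comm} is well known; see \cite{BM}, \cite[Lemma 3.3]{Had}, \cite[Lemma 10]{KM} and \cite[Lemma 2.2]{KT}. Thom \cite{Th} applied it to groups of Lie type using tables of maximal element orders. We observe that Hadad's exponent $31r$ requires neither these tables nor the Jordan decomposition. The finer upper bound for $PSL_n(q)$ stated in \cite[Thm.~2]{Had} is also affected by the gap, and we neither use it nor prove it.

\section{Proof of Theorem \ref{lin}}

\subsection{The Upper Bound}

For $i\ge1$ and $s\ge0$, define words in $x$ and $y$ by
\[
v_{0,i}=y^ix^iy^{-i},\qquad v_{s+1,i}=[v_{s,2i-1},v_{s,2i}].
\]

\begin{lem}\label{comm}
The word $v_{s,1}$ has length at most $3\cdot8^s$, and it is an identity of every group whose elements all have order at most $2^s$.
\end{lem}

\begin{proof}
The elements $z_i=y^ixy^{-i}$ are a free basis of the subgroup they generate, and $v_{0,i}=z_i^i$. By induction, each commutator in the recursion is formed from non-trivial words in disjoint sets of the $z_i$, so it is non-trivial. The word $v_{s,1}$ is a product of $4^s$ factors $v_{0,i}^{\pm1}$ with $i\le2^s$, each of length at most $3\cdot2^s$. If $x$ is given a value of order $i\le2^s$, then $v_{0,i}$ becomes $1$. So does every commutator built from it, including $v_{s,1}$.
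\end{proof}

The powers of an element $g\in GL_n(q)$ lie in $\F_q[g]$, which has at most $q^n$ elements by the Cayley--Hamilton theorem. Hence $g$ has order at most $q^n$. Choosing $s$ with $q^n\le2^s<2q^n$ in Lemma \ref{comm} proves part (i).

\subsection{The Lower Bound}

\begin{lem}\label{key}
Let $U(t)$ be an upper unitriangular $n\times n$ matrix over $\F_q[t]$, with $n\ge2$, such that $U(s+t)=U(s)U(t)$. Suppose that its $(1,n)$ entry is $t^e$, where $e\ge1$, and that all its other entries have degree less than $e$. Let $L(t)$ be the transpose of $U(t)$, and let $H$ be the group generated by all $U(a)$ and $L(a)$ with $a\in\F_q$. If a non-trivial reduced word $w$ of length $l$ takes only scalar values on $H$, then $l\ge q/e$.
\end{lem}

\begin{proof}
Write $w=y_1\cdots y_l$ with letters $y_j\in\{x_1^{\pm1},\dots,x_k^{\pm1}\}$. Take an indeterminate $a_y$ for each of the $2k$ possible letters $y$, and substitute
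\[
x_i\longmapsto L(a_{x_i})\,U(t)\,L(-a_{x_i^{-1}}).
\]
Every letter $y$, whether a variable or an inverse, then becomes $L(a_y)\,U(\pm t)\,L(-a_{y^{-1}})$. Thus $w$ becomes
\[
W=L(a_{y_1})\,U(\pm t)\,L(c_1)\,U(\pm t)\cdots L(c_{l-1})\,U(\pm t)\,L(-a_{y_l^{-1}}),
\]
where $c_j=a_{y_{j+1}}-a_{y_j^{-1}}$. Since $w$ is reduced, each $c_j$ is a non-zero polynomial.

Let $f$ be the $(1,n)$ entry of $W$. The two outer factors are lower unitriangular, so they do not affect $f$. The coefficient of $t^e$ in $U(\pm t)$ is $\pm E$, where $E$ is the matrix unit in position $(1,n)$, and $E\,L(c)\,E=c^eE$. Hence the coefficient of $t^{el}$ in $f$ is
\[
\pm(c_1\cdots c_{l-1})^e\ne0.
\]
Each letter contributes at most $e$ to the degree in any one indeterminate, so $f$ has degree at most $el$ in each.

By hypothesis, $f$ vanishes whenever the indeterminates are given values in $\F_q$. A non-zero polynomial of degree less than $q$ in each indeterminate cannot do so, as one sees by induction on the number of indeterminates. Therefore $el\ge q$.
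\end{proof}

For part (ii), put $m=\lfloor n/2\rfloor$. Restriction of scalars gives $SL_2(q^m)\le SL_{2m}(q)\le SL_n(q)$. An identity of $PSL_n(q)$ takes only central, hence scalar, values on $SL_2(q^m)$. Apply Lemma \ref{key} over $\F_{q^m}$ with $U(t)=\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ and $e=1$.

For part (iii), note that the matrix in (F3) satisfies $S(s+t)=S(s)S(t)$, because $\theta$ is a power of the characteristic. Apply Lemma \ref{key} with $U=S$ and $e=\theta=\sqrt{2q}$. This proves Theorem \ref{lin}.

\section{Proof of Theorem \ref{main}}

\subsection{The Lower Bound}

We recall the construction of $G$ from \cite[Ch.~4 and 13]{Car}. Start with a Chevalley group over the field with $q^*$ elements. Let $X_a$ be its root subgroups, and let $N^+$ and $N^-$ be generated by the positive and by the negative root subgroups. There are a symmetry $\rho$ of the Dynkin diagram (arrows ignored), of order $\delta\le3$, and an automorphism $\sigma$ preserving $N^+$ and $N^-$. They satisfy $\sigma^\delta=1$ and $\sigma(X_{\pm a})=X_{\pm\rho(a)}$ for every node $a$. The group $G$ is generated by the fixed points of $\sigma$ in $N^+$ and $N^-$. In the untwisted case $\delta=1$.

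Call a subdiagram $J$ \textit{separated} if, for $0<i<\delta$, no node of $J$ equals or is joined to a node of $\rho^i(J)$.

\begin{lem}\label{sep}
If there is a separated subdiagram $J$ of type $A_{n-1}$, with $n\ge2$, then $\alpha(G)\ge(q^*)^{\lfloor n/2\rfloor}$.
\end{lem}

\begin{proof}
The group $H=\langle X_a,X_{-a}:a\in J\rangle$ is a quotient of $SL_n(q^*)$ by a central subgroup \cite[Ch.~6 and 12]{Car}. The subgroups $X_{\pm a}$ and $X_{\pm b}$ commute when $a$ and $b$ are distinct nodes that are not joined. So $H,\sigma(H),\dots,\sigma^{\delta-1}(H)$ commute with one another, and
\[
\varphi(h)=h\,\sigma(h)\cdots\sigma^{\delta-1}(h)
\]
is a homomorphism on $H$ whose values are fixed by $\sigma$. For $a\in J$ it maps $X_{\pm a}$ into $N^\pm$, so $\varphi(H)\le G$. If $\varphi(h)=1$, then $h^{-1}$ is the product of the remaining factors, so $h$ is central in $H$. Thus $PSL_n(q^*)$ is a section of $G$, and Theorem \ref{lin}(ii) applies.
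\end{proof}

The bound $\alpha(G)\ge(q^*)^{r/4}$ therefore holds in each of two situations:
\begin{enumerate}
\item[(a)] $r\le4$ and some single node is separated;
\item[(b)] $r\ge5$ and there is a separated subdiagram of type $A_{r-1}$.
\end{enumerate}

\subsubsection{Untwisted groups}

Every subdiagram is separated, so (a) holds if $r\le4$. If $r\ge5$, the type is $A$, $B$, $C$, $D$ or $E$, and deleting a suitable end node gives (b).

\subsubsection{Twisted groups}

\noindent\textbf{Rank one.} The group ${}^2A_2(q)=PSU_3(q)$ contains $SU_2(q)$. By (F1) and (F2), both ${}^2A_2(q)$ and ${}^2G_2(q)$ have $PSL_2(q)$ as a section, so $\alpha(G)\ge q\ge(q^*)^{1/4}$. For ${}^2B_2(q)$ we have $q\ge8$, so $\alpha(G)\ge\sqrt{q/2}\ge q^{1/4}$.

\medskip\noindent\textbf{Ranks two to four.} The diagram has at least three nodes, so no two end nodes are joined. An end node moved by $\rho$ gives (a).

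\medskip\noindent\textbf{Rank at least five.} In types ${}^2A_{2r-1}$ and ${}^2A_{2r}$, the first $r-1$ nodes give (b).

There remains ${}^2D_{r+1}(q)=P\Omega^-_{2r+2}(q)$. Put $m=\lfloor r/2\rfloor$. By (F1), $PSL_2(q^{2m})$ acts faithfully on a non-degenerate quadratic space of dimension $4$ over $\F_{q^m}$. Composing the form with the trace makes this a non-degenerate quadratic space of dimension $4m\le2r$ over $\F_q$. Adding an orthogonal summand of the appropriate sign gives a space of minus type and dimension $2r+2$. Hence $PSL_2(q^{2m})\le O^-_{2r+2}(q)$. This subgroup is non-abelian simple, so it lies in the commutator subgroup $\Omega^-_{2r+2}(q)$ and meets the centre trivially. It therefore embeds in $G$, and $\alpha(G)\ge q^{2m}=(q^*)^m\ge(q^*)^{r/4}$.

\subsection{The Upper Bound}

Suppose first that $G$ is classical. Through its natural module, $G$ is a section of $GL_{2r+2}(q)$ or, in the unitary case, of $GL_{2r+1}(q^2)$. Both groups embed in $GL_{4r+2}(q)$. Theorem \ref{lin}(i) gives an explicit identity of length less than
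\[
24q^{12r+6}\le24q^{18r}<q^{31r}.
\]

For the other types we use the identity $x^{|G|}$. The order formulas \cite[Thms.~9.4.10 and 14.3.2]{Car} give $|G|<q^D$, with $D$ as follows.

\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|c|c|c|}
\hline
type & ${}^2B_2$ & ${}^2G_2$ & $G_2$ & ${}^2F_4$ & ${}^3D_4$ & $F_4$ & ${}^2E_6$ & $E_6$ & $E_7$ & $E_8$\\ \hline
$r$ & 1 & 1 & 2 & 2 & 2 & 4 & 4 & 6 & 7 & 8\\ \hline
$D$ & 5 & 7 & 14 & 26 & 28 & 52 & 78 & 78 & 133 & 248\\ \hline
\end{tabular}
\end{center}

In every column $D\le31r$, and Theorem \ref{main} is proved.

\end{document}
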